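\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\uu}{\mathbf{u}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Var}{\operatorname{Var}}

\title{Optimal mixing estimates for Ornstein--Uhlenbeck flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a passive scalar advected by an Ornstein--Uhlenbeck velocity field on the torus. Its distance from the solution of a uniformly elliptic eddy diffusion equation is estimated with optimal exponents, for all times and uniformly in the molecular diffusivity. If the two-point motion is nondegenerate, the estimate decays at any rate below the principal eigenvalue of the limit operator. In that case we also prove exponential mixing and enhanced dissipation, with explicit rates, for every correlation time.
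\end{abstract}

\maketitle

\section{Introduction}

On the torus $\T^d=\R^d/2\pi\Z^d$, $d\ge2$, consider the equation
\begin{equation}\label{eq:T}
\partial_tT+\uu\cdot\nabla T=\kappa\Delta T,\qquad
\uu(t,x)=\sum_{j\in J}\uu_j(x)\eta^j_t,
\end{equation}
with $\kappa\ge0$ and a deterministic datum $T_0\in L^2(\T^d)$ of zero mean. The set $J$ is finite. The fields $\uu_j$ are smooth, divergence-free and not all zero. The $\eta^j$ are independent stationary Ornstein--Uhlenbeck processes with covariance $\frac\alpha2e^{-\alpha|t-r|}$. We compare $T$ with
\[
\bar T_t=e^{tA}T_0,\qquad A=\kappa\Delta+\mathcal L,\qquad
\mathcal L=\tfrac12\operatorname{div}(a\nabla\,\cdot\,),\qquad a=\sum_j\uu_j\otimes\uu_j,
\]
and write $\lambda$ for the principal eigenvalue of $-A$ on zero-mean functions.

For white-in-time velocities, $T$ is close to $\bar T$ in the settings of \cite{Ga,FGL1,FGL2} when
\[
\epsilon=\sup\big\{\|\uu_v\|_{L^2}:v\in\R^J,\ |v|=1\big\},\qquad \uu_v=\sum_jv_j\uu_j,
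\]
is small. Pappalettera \cite[Theorem 1.1]{Pa} treated the model \eqref{eq:T}. For $d\ge3$ and large $\alpha$, his estimate reads
\begin{equation}\label{eq:Pa}
\E\|T-\bar T\|_{C^\vartheta([0,1],H^{-s})}\le C\|T_0\|_{L^2}\big(\epsilon+\mu^{2+\gamma}\alpha^{-\varkappa}\big)^\varsigma,
\end{equation}
where $\mu$ measures the size of the family $\{\uu_j\}$, $\gamma>0$ is small, and $\vartheta,\varkappa,\varsigma$ are some positive exponents. Our purpose is to find the true exponents, to remove the time horizon, and to allow every $\alpha>0$.

We assume throughout that $A$ is uniformly elliptic: for some $\nu>0$ and $\Theta\ge1$,
\begin{equation}\label{E1}\tag{E1}
\nu|p|^2\le\kappa|p|^2+\tfrac12\sum_j(p\cdot\uu_j(x))^2\le\Theta\nu|p|^2,\qquad x\in\T^d,\ p\in\R^d.
\end{equation}
This allows $\kappa=0$ and requires no homogeneity. In place of $\mu$ we use a length $\ell\in(0,1]$ such that, for $m=1,2,3$, all $x$ and all $|v|=1$,
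\begin{equation}\label{eq:ell}
\sum_j|\nabla^m\uu_j(x)|^2\le\Theta\nu\ell^{-2m},\qquad
\|\nabla^m\uu_v\|_{L^2}^2\le\Theta\epsilon^2\ell^{-2m},\qquad
\nu\ell^d\le\Theta\epsilon^2.
\end{equation}
Every small enough $\ell$ has these properties. The relevant dimensionless numbers are
\[
\bar\epsilon=\frac{\epsilon}{\sqrt\nu},\qquad \K=\frac{\nu}{\alpha\ell^2}.
\]
The second is the square of the Kubo number. For decay in time we shall also need ellipticity of the two-point motion. With $\rho(z)=\min\{1,|z|/\ell\}$, it says that for all $x,y\in\T^d$ and $p,q\in\R^d$,
\begin{equation}\label{E2}\tag{E2}
\kappa(|p|^2+|q|^2)+\tfrac12\sum_j\big(p\cdot\uu_j(x)+q\cdot\uu_j(y)\big)^2
\ge\frac\nu\Theta\big(|p+q|^2+\rho(x-y)^2|q|^2\big).
\end{equation}
In the three theorems below, $c$ and $C$ depend only on $d$, $\Theta$ and the exponents in the statement.

\begin{theorem}[Optimal quantitative mixing]\label{thm:main}
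Assume \eqref{E1} and let $s>0$, $s\ne d/2$.
\begin{enumerate}
\item[(i)] For every $\alpha>0$ and $t\ge0$,
\[
\big(\E\|T_t-\bar T_t\|_{H^{-s}}^2\big)^{1/2}\le C\big(\bar\epsilon^{\,\min\{1,2s/d\}}+\K\big)\|T_0\|_{L^2}.
\]
\item[(ii)] Assume also \eqref{E2} and let $\theta\in(0,1)$. If $\bar\epsilon+\K\le c$, then for every $t\ge0$,
\[
\big(\E\|T_t-\bar T_t\|_{H^{-s}}^2\big)^{1/2}\le C\big(\bar\epsilon^{\,\min\{1,2s/d\}}+\K\big)e^{-\theta\lambda t}\|T_0\|_{L^2}.
\]
\end{enumerate}
\end{theorem}

The usual isotropic fields with flat spectrum on $N\le|k|\le2N$ satisfy both hypotheses, uniformly in large $N$ and in $\kappa\in[0,\nu]$; see Section~\ref{ssec:iso}. For them and $s>d/2$, the bound in (ii) is $C(N^{-d/2}+\nu N^2/\alpha)e^{-\theta(\nu+\kappa)t}\|T_0\|_{L^2}$.

In the norm of \eqref{eq:Pa}, we obtain $\varkappa=1$ with $\varsigma$ arbitrarily close to $1$.

\begin{theorem}[Pathwise estimate]\label{thm:path}
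Assume \eqref{E1} and put $Z_t=T_{t/\nu}-\bar T_{t/\nu}$. If $s>d/2+1$ and $\vartheta,\varsigma>0$ satisfy $\varsigma+2\vartheta<1$, then for every $\alpha>0$,
\[
\E\|Z\|_{C^\vartheta([0,1],H^{-s})}\le C\big(\bar\epsilon+\K\log(2/\ell)\big)^\varsigma\|T_0\|_{L^2}.
\]
Under the hypotheses of Theorem~\ref{thm:main}(ii), the same holds on $[0,\infty)$.
\end{theorem}

Interpolation with the $L^2$ bound gives the same estimate with $s,\vartheta,\varsigma$ all multiplied by any number in $(0,1)$, so every $s>0$ is covered.

When $\K$ is not small, $\bar T$ need not approximate $T$. The scalar still concentrates around its mean, and it still mixes exponentially fast.

\begin{theorem}[Mixing and dissipation at every correlation time]\label{thm:all}
Assume \eqref{E1} and \eqref{E2}, and let $s>0$. For every $\alpha>0$, $t\ge0$ and $\phi\in L^\infty$, with $\omega=c\nu/(1+\K)$,
\begin{align}
\Var\langle T_t,\phi\rangle&\le C(1+\K)^2\,\bar\epsilon^{\,2}e^{-2\omega t}\|T_0\|_{L^2}^2\|\phi\|_{L^\infty}^2,\label{eq:var}\\
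\E\|T_t\|_{H^{-s}}^2&\le Ce^{-2\omega t}\|T_0\|_{L^2}^2,\label{eq:mix}\\
\E\|T_t\|_{L^2}^2&\le C(1+\nu/\kappa)^{C\ell^2}e^{-2\omega t}\|T_0\|_{L^2}^2\qquad(\kappa>0).\label{eq:diss}
\end{align}
Under the hypotheses of Theorem~\ref{thm:main}(ii) one can take $\omega=\theta\lambda$. Without \eqref{E2}, estimate \eqref{eq:var} holds with $\omega=0$.
\end{theorem}

Thus the dissipation time is at most $C\omega^{-1}(1+\ell^2\log(1+\nu/\kappa))$. The next result shows that Theorem~\ref{thm:main} is sharp, and that some hypothesis on $A$ is necessary.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(a)] In Theorem~\ref{thm:main}, neither the exponent of $\bar\epsilon$ nor that of $\K$ can be increased, and part (ii) fails for $\theta=1$.
\item[(b)] Let $d\ge3$, $\kappa=0$ and $T_0=\cos x_2$. There are $c>0$ and a sequence of families with $\sum_j|\uu_j|^2\le2$ and $\epsilon\to0$, each of which satisfies $\liminf_{\alpha\to\infty}\E|\langle T_1-\bar T_1,T_0\rangle|\ge c$.
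\end{enumerate}
\end{proposition}

By (b), the constants in \eqref{eq:Pa} cannot be uniform over all families. They depend on $A$ through \cite[Lemma 4.2]{Pa}, which is harmless when $a$ is constant. We do not know whether \eqref{E2} can be dropped from Theorem~\ref{thm:main}(ii), nor whether Theorem~\ref{thm:path} holds with $\varsigma=1$ and no logarithm.

We now compare with other work. Liu and Luo \cite{LL} extended \eqref{eq:Pa} to the 2D Navier--Stokes equations, on finite intervals and with unspecified exponents. They also obtained exponential decay of the $L^2$ norm at fixed $\kappa>0$. Debussche and Hofmanov\'a \cite{DH} study randomly advected Navier--Stokes equations at fixed viscosity. They prove a law of large numbers as $\K\to0$, and a 2D central limit theorem when $\K$ is polynomially small in $\ell$. The two scales $\K$ and $\ell^{d/2}$ appear in their expansion. Those equations are nonlinear, and our results do not cover them. For homogeneous fields with Kubo number of order one, an invariance principle for one particle is due to Fannjiang and Komorowski \cite{FK}. Estimate \eqref{eq:var} has the form of the white-noise bound in \cite{FGL1}, with $1/\kappa$ replaced by $1/\nu$.

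Exponential mixing with a non-explicit rate is known for stochastic fluid models \cite{BBP1,BBP2} and for transport noise \cite{GY}. For white-in-time fields, explicit rates were found on $\R^d$ in \cite{CDG} and on the torus in \cite{LTZ}. For the isotropic example above, the rate in \cite{LTZ} is of order $\nu N^{-2}$, whereas ours is $\theta\nu$.

Several ideas are borrowed. Hypocoercivity was applied to a two-point motion by Navarro-Fern\'andez and Seis \cite{NS}, for a random cellular flow. Functional inequalities with weights vanishing on the diagonal appear there and in \cite{Ro}. We use the $L^2$ method of \cite{DMS}, combined with a Nash-type argument in the spirit of \cite{BDMMS}, and perturbed test functions \cite{PSV}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} introduces the one-point and two-point semigroups. Section~\ref{sec:est} contains the estimates on the fluctuations, on the mean and on the two-point motion. The key step for the fluctuations is a cancellation that removes the spatial gradient of the solution from the equation for its derivative in the noise. The results above are proved in Section~\ref{sec:main}. The proof of the two-point estimate, Proposition~\ref{prop:hypo}, is postponed to Section~\ref{sec:hypo}.

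\section{Notation and preliminaries}\label{sec:prelim}

The symbols $\lesssim$ and $\asymp$ hide constants depending only on $d$, $\Theta$ and the exponents involved. Rescaling time replaces $(\uu_j,\kappa,\alpha)$ by $(\uu_j/\sqrt\nu,\kappa/\nu,\alpha/\nu)$ and preserves $\bar\epsilon,\ell,\K$. We therefore take $\nu=1$ from now on, and put $\tau=1+\K$, $\beta=\sqrt{\alpha/2}$. Then
\[
1\le\lambda\le\Theta,\qquad\kappa+\sum_j|\uu_j|^2\lesssim1,\qquad\ell^d\lesssim\epsilon^2\lesssim1,\qquad\alpha^{-1}=\K\ell^2.
\]
In proving upper bounds we may assume that $T_0$ is smooth and $\|T_0\|_{L^2}=1$.

\subsection{Functional analytic preliminaries}
Let $e_k=(2\pi)^{-d/2}e^{ik\cdot x}$ and $\|f\|_{H^s}^2=\sum_{k\ne0}|k|^{2s}|\hat f_k|^2$. On $\T^d$ or $\T^{2d}$, we denote by $\pi_R$ the projection onto frequencies of modulus less than $R$. The symbols $\langle\cdot,\cdot\rangle$, $\|\cdot\|_{L^p}$ and $\nabla$ refer to the space variables only.

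Let $\mathfrak g$ be the standard Gaussian measure on $\R^J$, with variable $\xi$, and let $\Pi$ be integration against $\mathfrak g$. The plain norm $\|\cdot\|$ is the $L^2$ norm in all variables present, including $\xi$ and any indices. The operator $\cN=-\Delta_\xi+\xi\cdot\nabla_\xi$ satisfies $\nabla_\xi\cN=(\cN+1)\nabla_\xi$. Hermite expansion gives $\|F-\Pi F\|\le\|\nabla_\xi F\|$ and
\begin{align}
\|(\cN+1)^{-1/2}\nabla_\xi F\|&=\|F-\Pi F\|,\label{eq:G1}\\
\|(v\cdot\xi)F\|&\le2|v|\,\|(\cN+1)^{1/2}F\|.\label{eq:G2}
\end{align}
We use two further dimension-free facts \cite[Sections 1.4--1.5]{Nu}. By Meyer's inequalities, the two sides of \eqref{eq:G1} remain comparable in $L^p(\mathfrak g)$, $1<p<\infty$, also for Hilbert-valued $F$. By Nelson's theorem, $e^{-\cN}$ is a contraction from $L^2(\mathfrak g)$ to $L^4(\mathfrak g)$.

\subsection{The model}
The process $\xi_t=\eta_t/\beta$ solves $d\xi=-\alpha\xi\,dt+\sqrt{2\alpha}\,dW$ and has law $\mathfrak g$. Let $(\mathcal F_t)$ be its filtration, and put $U(\xi,x)=\sum_j\xi_j\uu_j(x)$ and $L=U\cdot\nabla$.

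Let $S_t$ be the solution operator of \eqref{eq:T}. Its adjoint is $S_t^*\phi(x)=\E_B\phi(X_t^x)$, where $dX=\uu(t,X)dt+\sqrt{2\kappa}\,dB$ and $X_0^x=x$. Both operators preserve positivity and integrals, and contract every $L^p$. Since $-\uu(t-\cdot)$ and $\uu$ have the same law on $[0,t]$,
\begin{equation}\label{eq:rev}
S_t^*\ \text{and}\ S_t\ \text{have the same law.}
\end{equation}
The one-point and two-point semigroups act on functions of $(\xi,x)$ and of $(\xi,x,y)$:
\[
Q_tF(\xi)=\E[S_t^*F(\xi_t)\mid\xi_0=\xi],\qquad
P_tF(\xi)=\E[(S_t^*\otimes S_t^*)F(\xi_t)\mid\xi_0=\xi].
\]
The generator of $Q_t$ is $\cG=-\alpha\cN+\beta L+\kappa\Delta$. That of $P_t$ has the same form on $\T^{2d}$, with the fields $(\uu_j(x),\uu_j(y))$. Both semigroups preserve the dense class $\mathscr C$ of smooth functions each of whose derivatives grows at most exponentially in $\xi$. Indeed, derivatives of the flow are bounded by $C\exp(C\int_0^t(1+|\xi_r|)dr)$. All differentiations below take place in this class.

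Along either semigroup,
\begin{equation}\label{eq:energy}
\tfrac12\tfrac d{dt}\|F_t\|^2=-D(F_t),\qquad D(F)=\alpha\|\nabla_\xi F\|^2+\kappa\|\nabla F\|^2.
\end{equation}
The spaces $\cH_1=\{F(\xi,x):\int F\,dx=0\}$ and $\cH_2=\{F(\xi,x,y):\int F\,dx=\int F\,dy=0\}$ are invariant. For $\omega\ge0$ set
\[
\cE_\omega=\sup_{F\in\cH_1,\,\|F\|=1}\Big(\sup_{t\ge0}e^{2\omega t}\|Q_tF\|^2+\int_0^\infty e^{2\omega t}D(Q_tF)\,dt\Big).
\]
By \eqref{eq:energy}, $\cE_0\le3/2$. The adjoint $Q_t^*$ is conjugate to $Q_t$ by $\xi\mapsto-\xi$, so it has the same constant $\cE_\omega$.

\begin{lemma}\label{lem:flow}
For $p\ge1$ we have $\E\int|X_t^x-x|^pdx\lesssim t^{p/2}$ and $\E\int|\nabla X_t^x|^2dx\lesssim e^{Ct/\ell^2}$.
\end{lemma}
\begin{proof}
Let $G_j(x)$ be smooth square matrices with $\sum_j|G_j|^2\le m$, and solve $\dot\Psi=\beta\sum_j\xi_t^jG_j(X_t^x)\Psi$ with $\Psi_0=I$. Then $\chi_t(\xi,x)=\E[\Psi_t\mid\xi_0=\xi]$ solves $\partial_t\chi=\cG\chi+\beta\chi\sum_j\xi_jG_j$. Gaussian integration by parts gives
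\[
\tfrac12\tfrac d{dt}\|\chi\|^2\le-\alpha\|\nabla_\xi\chi\|^2+2\beta\sqrt m\,\|\chi\|\|\nabla_\xi\chi\|\le\tfrac m2\|\chi\|^2.
\]
For fixed $t$, take for $G_j$ a component of $\pm t^{-1/2}\uu_j$. This bounds exponential moments of $t^{-1/2}\int_0^t\uu(r,X_r)dr$ and proves the first claim. For the second take $G_j=\nabla\uu_j\otimes I+I\otimes\nabla\uu_j$, so that $\Psi=\nabla X\otimes\nabla X$.
\end{proof}

\subsection{Isotropic fields}\label{ssec:iso}
Let $(c_k)_{k\ne0}$ be radial and supported in $|k|\le2N$, with $\sum c_k^2=1$ and $c_k^2\ge c_0N^{-d}$ for $N\le|k|\le2N$. For each pair $\pm k$, and each $\ee$ in an orthonormal basis of $k^\perp$, take the two fields
\[
\sqrt{4d/(d-1)}\;c_k\,\ee\cos(k\cdot x),\qquad\sqrt{4d/(d-1)}\;c_k\,\ee\sin(k\cdot x).
\]
Then $\mathcal L=\Delta$ and $\epsilon\asymp\max|c_k|$. For $\kappa\le1$, conditions \eqref{E1} and \eqref{eq:ell} hold with $\ell=1/N$ and $\Theta=\Theta(d,c_0)$.

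So does \eqref{E2}, for $N\ge N_0(d)$. To see this, let $z=x-y\in[-\pi,\pi]^d$, and let $|p|_k$ be the length of the projection of $p$ on $k^\perp$. The sum in \eqref{E2} is at least a constant times
\[
N^{-d}\sum_{N\le|k|\le2N}\Big(\cos^2\tfrac{k\cdot z}2\,|p+q|_k^2+\sin^2\tfrac{k\cdot z}2\,|p-q|_k^2\Big).
\]
For any vector $e$, the shell contains a lattice cube of side $n\asymp N$ on which $|e|_k\ge|e|/2$. The average of $e^{ik\cdot z}$ over this cube has modulus $\prod_i\big|\frac{\sin(nz_i/2)}{n\sin(z_i/2)}\big|\le1-c\rho(z)^2$. Hence the averages of $\cos^2$ and $\sin^2$ are both $\gtrsim\rho(z)^2$. Moreover $\cos^2(k\cdot z/2)\ge1/2$ when $N|z|\le1/2$. The sum is therefore $\gtrsim|p+q|^2+\rho^2|p-q|^2$, which gives \eqref{E2}.

\section{Useful estimates}\label{sec:est}

\subsection{Fluctuations}
Let $f(x)$ be smooth, with zero mean and $\|f\|=1$. Put
\[
\psi_t=Q_tf,\qquad b_j=\partial_{\xi_j}\psi,\qquad w_t(\xi)=\sup_{|v|=1}\|v\cdot b_t(\xi)\|_{L^1}.
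\]

\begin{proposition}\label{prop:fluct}
Assume \eqref{E1}. For $0\le\omega\le\alpha/2$ and $\|\phi\|_{L^\infty}\le1$,
\[
\alpha\int_0^\infty e^{2\omega t}\|w_t\|^2dt+\sup_{t\ge0}e^{2\omega t}\Var_{\mathfrak g}\langle\phi,\psi_t\rangle\lesssim\tau^2\epsilon^2\cE_\omega.
\]
\end{proposition}
\begin{proof}
Differentiating in $\xi_j$ gives
\begin{equation}\label{eq:b}
(\partial_t-\cG+\alpha)b_j=\beta\,\uu_j\cdot\nabla\psi,\qquad b_j|_{t=0}=0.
\end{equation}
Hence $\frac12\frac d{dt}\|b\|^2+\alpha\|b\|^2+\kappa\|\nabla b\|^2\le C\beta\|b\|\|\nabla\psi\|$. Since $\kappa\beta\|b\|\|\nabla\psi\|\lesssim D(\psi)$,
\begin{equation}\label{eq:gradb}
\kappa^2\int_0^\infty e^{2\omega t}\|\nabla b\|^2dt\lesssim\cE_\omega.
\end{equation}

Suppose first that $\kappa\le1/2$, so that $a\ge I$. The fields $\sigma_i=a^{-1}\uu_i$ satisfy $\sum_i|\nabla^m\sigma_i|^2\lesssim\ell^{-2m}$ for $m\le2$. Define
\[
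c_{ji}=\uu_j\cdot\sigma_i,\qquad\zeta_j=b_j-\sum_ic_{ji}b_i.
\]
Because $\sum_ic_{ji}\uu_i=\uu_j$, the terms containing $\nabla\psi$ cancel in the equation for $\zeta_j$:
\[
(\partial_t-\cG+\alpha)\zeta_j=\sum_i\big(\beta(Lc_{ji})b_i+2\kappa\nabla c_{ji}\cdot\nabla b_i+\kappa(\Delta c_{ji})b_i\big).
\]
For $|v|=1$ let $h_v=\sum_{m=0}^2\ell^m|\nabla^m\uu_v|$. Then $\|h_v\|_{L^2}\lesssim\epsilon$, and pointwise
\begin{equation}\label{eq:H}
|(\partial_t-\cG+\alpha)(v\cdot\zeta)|\lesssim h_vH,\qquad
H=\frac\beta\ell|U||b|+\frac\kappa\ell|\nabla b|+\frac\kappa{\ell^2}|b|.
\end{equation}
If $\kappa>1/2$, we set instead $\sigma_i=0$ and $H=\beta|\nabla\psi|$. The inequality in \eqref{eq:H} then follows from \eqref{eq:b}.

By \eqref{eq:G2} and duality, $\|(\cN+1)^{-1/2}(|U||b|)\|\lesssim\|b\|$. Together with \eqref{eq:gradb}, this gives in both cases
\[
\alpha^{-1}\int_0^\infty e^{2\omega t}\|(\cN+1)^{-1/2}H\|^2dt\lesssim\tau^2\cE_\omega.
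\]
The function $\tilde H_t=\int_0^te^{-\alpha r(\cN+1)}H_{t-r}\,dr$ solves $(\partial_t+\alpha(\cN+1))\tilde H=H$ with zero datum. Testing this equation with $e^{2\omega t}\tilde H$ yields
\begin{equation}\label{eq:Htilde}
\sup_te^{2\omega t}\|\tilde H_t\|^2+\alpha\int_0^\infty e^{2\omega t}\|\tilde H_t\|^2dt\lesssim\tau^2\cE_\omega.
\end{equation}

The operator $Q_r$ preserves positivity, and $\int Q_rF\,dx=e^{-\alpha r\cN}\int F\,dx$. So Duhamel's formula and \eqref{eq:H} give, for every $\xi$ and $|v|=1$,
\[
\|v\cdot\zeta_t(\xi)\|_{L^1}\lesssim\int h_v\tilde H_t(\xi)\,dx\lesssim\epsilon\|\tilde H_t(\xi)\|_{L^2}.
\]
Since $v\cdot b=\uu_v\cdot\sum_i\sigma_ib_i+v\cdot\zeta$, we conclude that
\begin{equation}\label{eq:w}
w_t(\xi)\lesssim\epsilon\big(\|b_t(\xi)\|_{L^2}+\|\tilde H_t(\xi)\|_{L^2}\big).
\end{equation}
With \eqref{eq:Htilde}, this bounds the integral in the statement.

For the variance, write $\partial_{\xi_j}\langle\phi,\psi\rangle=\langle\phi\uu_j,\sum_i\sigma_ib_i\rangle+\langle\phi,\zeta_j\rangle$. Apply the contraction $(\cN+1)^{-1/2}$, which commutes with multiplication by functions of $x$. Using \eqref{eq:G1} for both $\langle\phi,\psi\rangle$ and $\psi$, or Meyer's inequalities if $p>2$, we get
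\begin{equation}\label{eq:init}
\|\langle\phi,\psi_t-\Pi\psi_t\rangle\|_{L^p(\mathfrak g)}\lesssim\epsilon\big(\|\psi_t\|_{L^p(\mathfrak g;L^2)}+\|\tilde H_t\|_{L^p(\mathfrak g;L^2)}\big),\qquad2\le p<\infty.
\end{equation}
The case $p=2$ and \eqref{eq:Htilde} complete the proof.
\end{proof}

The quantity $w$ controls a martingale. For fixed $t$, the process $M_r=\langle S_r\phi,\psi_{t-r}(\xi_r)\rangle$ satisfies
\begin{equation}\label{eq:M}
M_t=\langle S_t\phi,f\rangle,\qquad
d\langle M\rangle_r=2\alpha\sum_j\langle S_r\phi,b_j\rangle^2dr\le2\alpha\|\phi\|_{L^\infty}^2w_{t-r}(\xi_r)^2dr,
\end{equation}
and it is a martingale by the Markov property. Let primes refer to a second pair $(f',\phi')$, and define
\[
\Gamma(t_1,t_2)=2\alpha\int_{t_1}^{t_2}\|w_r\|^2dr,\qquad
V_{t_1,t_2}=P_{t_2-t_1}(\psi_{t_1}\otimes\psi'_{t_1})-\psi_{t_2}\otimes\psi'_{t_2}\in\cH_2.
\]
We have $\E[M_rM_r']=\langle\phi\otimes\phi',\Pi P_r(\psi_{t-r}\otimes\psi'_{t-r})\rangle$. Taking $t=r+t_2$, we find for every $r\ge0$ that
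\begin{equation}\label{eq:V}
\langle\phi\otimes\phi',\Pi P_rV_{t_1,t_2}\rangle=\E\big[(M_{t-t_1}-M_{t-t_2})(M'_{t-t_1}-M'_{t-t_2})\big].
\end{equation}
By \eqref{eq:M}, all Fourier coefficients of $\Pi P_rV_{t_1,t_2}$ are therefore $\lesssim(\Gamma(t_1,t_2)\Gamma'(t_1,t_2))^{1/2}$.

\subsection{The mean}

\begin{proposition}\label{prop:mean}
Assume \eqref{E1}, $\K\le1$ and $0\le\omega\le\min\{\alpha/2,\theta\lambda\}$ with $\theta<1$. If $\phi=\pi_{1/\ell}\phi$ has zero mean and $\|\phi\|\le1$, then
\[
\|\Pi Q_t\phi-e^{tA}\phi\|\lesssim\K e^{-\omega t}\cE_\omega^{1/2},\qquad\|Q_t\phi-e^{tA}\phi\|\lesssim\sqrt\K.
\]
\end{proposition}
\begin{proof}
Let $\bar\phi_t=e^{tA}\phi$. The spectral theorem gives $\int_0^\infty e^{2\omega t}\|\nabla\bar\phi\|^2dt\lesssim1$. For $m=1,2,3$, differentiating the equation in divergence form gives
\[
\tfrac d{dt}\|\nabla^m\bar\phi\|^2+\|\nabla^{m+1}\bar\phi\|^2\le C\sum_{i<m}\ell^{-2(m-i)}\|\nabla^{i+1}\bar\phi\|^2.
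\]
As $\ell^m\|\nabla^m\phi\|\le1$, induction yields
\begin{equation}\label{eq:parab}
\sup_t\ell^{2m}\|\nabla^m\bar\phi_t\|^2+\ell^{2m}\int_0^\infty e^{2\omega t}\|\nabla^{m+1}\bar\phi_t\|^2dt\lesssim1,\qquad0\le m\le3.
\end{equation}
Introduce the correctors $\Phi^1=\frac\beta\alpha L\bar\phi$ and $\Phi^2=\frac1{4\alpha}(L^2-2\mathcal L)\bar\phi$. They satisfy $\cN\Phi^n=n\Phi^n$, and hence
\[
(\partial_t-\cG)(\bar\phi+\Phi^1+\Phi^2)=(\partial_t-\kappa\Delta)(\Phi^1+\Phi^2)-\beta L\Phi^2=:\varrho.
\]
Here $\Pi\varrho=0$, because $L\Phi^2$ is odd in $\xi$. Each term of $\varrho$ consists of three first-order operators applied to $\bar\phi$ with a factor $O(\alpha^{-1/2})$, or of four with a factor $O(\alpha^{-1})$. We have $\alpha^{-1}\le\alpha^{-1/2}\ell$, and the Gaussian variables $\ell^m\nabla^mU(x)$, $m\le3$, have bounded moments. Therefore
\[
\|\varrho\|\lesssim\alpha^{-1/2}\ell^{-2}\sum_{m=0}^3\ell^m\|\nabla^{m+1}\bar\phi\|,\qquad\|\Phi^1\|\lesssim\sqrt\K,\qquad\|\Phi^2\|\lesssim\K.
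\]
To account for the initial layer, put $\Xi_t=Q_t\phi-\bar\phi_t-\Phi_t^1-\Phi_t^2+e^{-\alpha t}\Phi_0^1\in\cH_1$. Then
\[
(\partial_t-\cG)\Xi=-\varrho-e^{-\alpha t}\varrho',\qquad\Xi_0=-\Phi_0^2,
\]
where $\varrho'=\frac12L^2\phi+\kappa\Delta\Phi_0^1$ has norm $\lesssim\ell^{-2}$. Pair Duhamel's formula with a unit vector $F\in\cH_1$. The terms $\Xi_0$ and $\varrho'$ contribute $\lesssim\K e^{-\omega t}\cE_\omega^{1/2}$. Since $\Pi\varrho=0$, the remaining term is at most
\[
\int_0^t\|\nabla_\xi Q_{t-r}^*F\|\,\|\varrho_r\|\,dr\lesssim e^{-\omega t}(\cE_\omega/\alpha)^{1/2}\alpha^{-1/2}\ell^{-2},
\]
by \eqref{eq:parab}. Thus $\|\Xi_t\|\lesssim\K e^{-\omega t}\cE_\omega^{1/2}$. The first claim follows from $\Pi\Xi_t=\Pi Q_t\phi-\bar\phi_t$, and the second from the case $\omega=0$.
\end{proof}

\subsection{The two-point motion}
In this subsection we assume \eqref{E1} and \eqref{E2}. The following estimate is proved in Section~\ref{sec:hypo}.

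\begin{proposition}\label{prop:hypo}
For every $\alpha>0$, $1\le R\le1/\ell$ and square-integrable $F(\xi,x,y)$,
\[
\int_0^\infty\|P_tF-\pi_R\Pi P_tF\|^2dt\lesssim\tau R^{-2}\|F\|^2.
\]
\end{proposition}

The same bound holds for $Q_t$, as one sees by taking $F$ independent of $y$.

\begin{lemma}\label{lem:nash}
Suppose that all Fourier coefficients of $\Pi P_tF$ are bounded by $\Lambda$, for all $t\ge0$. Then for every integer $n\ge0$,
\[
\|P_tF\|\le2^{-n}\|F\|+C\Lambda\qquad\text{for }t\ge C\tau(1+n\ell^2).
\]
In particular $\|P_{t_*}F\|\lesssim\epsilon^2\|F\|+\Lambda$ for a time $t_*\asymp\tau$ independent of $F$.
\end{lemma}
\begin{proof}
The function $y(t)=\|P_tF\|^2$ is nonincreasing, and $\|\pi_R\Pi P_tF\|^2\le C_1R^{2d}\Lambda^2$. Proposition~\ref{prop:hypo}, applied to $P_tF$, gives
\[
y(t+C\tau R^{-2})\le2^{-2d-1}y(t)+C_1R^{2d}\Lambda^2
\]
for $C$ large. Let $R_0$ be the largest power of two not exceeding $1/\ell$. Use this inequality $n$ times with $R=R_0$, and then once with each of $R=R_0/2,R_0/4,\dots,1$. By induction, $y\le4^{-n}y(0)+2C_1R^{2d}\Lambda^2$ once the steps at level $R$ are completed. The total time is $\lesssim\tau(1+n\ell^2)$. For the last claim take $n=\lceil\ell^{-2}\rceil$, so that $2^{-n}\lesssim\ell^d\lesssim\epsilon^2$.
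\end{proof}

\begin{lemma}\label{lem:rate}
The bounds
\begin{equation}\label{eq:rate}
\|Q_t\|_{\cH_1\to\cH_1}\lesssim e^{-\omega't},\qquad\|P_t\|_{\cH_2\to\cH_2}\lesssim e^{-2\omega't}
\end{equation}
hold for every $\alpha$ with $\omega'=c/\tau$. Given $\theta<1$, they hold with $\omega'=\theta\lambda$ if $\epsilon+\K$ is small enough.
\end{lemma}
\begin{proof}
Let $F$ be a unit vector in $\cH_1$ or $\cH_2$, and let $F_t$ be its evolution. Proposition~\ref{prop:hypo} with $R=1$ gives $t\|F_t\|^2\lesssim\tau$. The semigroup property then proves the first claim.

Now let $\K\le1$ and $1\le R\le1/\ell$. By Proposition~\ref{prop:hypo}, there is $r\in[0,1]$ such that $G=\pi_R\Pi F_r$ satisfies $\|F_r-G\|\lesssim1/R$ and $\|G\|\le1$. In the one-point case, Proposition~\ref{prop:mean} gives
\[
\|Q_{t+1}\|_{\cH_1\to\cH_1}\le e^{-\lambda t}+C/R+C\sqrt\K.
\]
In the two-point case, $G$ is a combination, with coefficients bounded by $1$, of $O(R^{2d})$ products $f\otimes f'$ of normalized nonconstant sines and cosines. For each product, $P_t(f\otimes f')=\psi_t\otimes\psi_t'+V_{0,t}$. Since $\|\psi'_t(\xi)\|_{L^2}\le1$ for every $\xi$, Proposition~\ref{prop:mean} gives $\|\psi_t\otimes\psi_t'-e^{tA}f\otimes e^{tA}f'\|\lesssim\sqrt\K$. Also $\|V_{0,t}\|\le2$, so \eqref{eq:V}, Proposition~\ref{prop:fluct} with $\omega=0$ and Lemma~\ref{lem:nash} give $\|P_{t_*}V_{0,t}\|\lesssim\epsilon^2$. As $\|(e^{tA}\otimes e^{tA})G\|\le e^{-2\lambda t}$, we obtain
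\[
\|P_{t+t_*+1}\|_{\cH_2\to\cH_2}\le e^{-2\lambda t}+C/R+CR^{2d}(\epsilon^2+\sqrt\K).
\]
Choose first $t$ large, then $R$ large, and finally $\epsilon+\K$ small. The last choice also ensures $R\le1/\ell$. The two right-hand sides are then at most $e^{-\theta\lambda(t+1)}$ and $e^{-2\theta\lambda(t+t_*+1)}$, and we iterate.
\end{proof}

\section{Quantitative mixing and dissipation enhancement}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:all}}
Take $f=f'=T_0$ and $\|\phi\|_{L^\infty}\le1$. By \eqref{eq:rev}, $\langle T_t,\phi\rangle$ has the law of $M_t$, so
\begin{equation}\label{eq:split}
\Var\langle T_t,\phi\rangle=\Var_{\mathfrak g}\langle\phi,\psi_t\rangle+\E|M_t-M_0|^2.
\end{equation}
Proposition~\ref{prop:fluct} and \eqref{eq:M} now prove \eqref{eq:var} with $\omega=0$, under \eqref{E1} alone.

Assume \eqref{E2}, and let $\omega$ be either of the two rates in the theorem. For $c$ small, Lemma~\ref{lem:rate} gives \eqref{eq:rate} with some $\omega'\le\alpha/2$ such that $\omega'-\omega\asymp\omega\asymp1/\tau$. Integrating \eqref{eq:energy} against $e^{2\omega t}$ shows that $\cE_\omega\lesssim1$.

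\emph{Decay of the variance.} Proposition~\ref{prop:fluct} bounds the first term in \eqref{eq:split}. For the second, write $V_n$ and $\Gamma_n$ for $V$ and $\Gamma$ on the interval $[nt_*,(n+1)t_*]$. We have the pointwise bound $\|\psi_{r+1/\alpha}\|_{L^2}\le e^{-\cN}\|\psi_r\|_{L^2}$, and also $\|\psi_r\|_{L^2}\le1$. Nelson's theorem therefore gives $\|\psi_r\|_{L^4(\mathfrak g;L^2)}\lesssim e^{-\omega'r}$ for all $r$, whence $\|V_n\|\lesssim e^{-2\omega'nt_*}$. By \eqref{eq:V}, Lemma~\ref{lem:nash} and Proposition~\ref{prop:fluct},
\[
\sum_{n\ge0}e^{2\omega nt_*}\|P_{t_*}V_n\|\lesssim\sum_{n\ge0}e^{2\omega nt_*}\big(\epsilon^2\|V_n\|+\Gamma_n\big)\lesssim\tau^2\epsilon^2.
\]
Let $n_0=\max\{0,\lfloor t/t_*\rfloor-1\}$. Orthogonality of martingale increments, \eqref{eq:V} and \eqref{eq:rate} give
\[
\E|M_t-M_0|^2\lesssim\Gamma(n_0t_*,t)+\sum_{n<n_0}e^{-2\omega(t-(n+2)t_*)}\|P_{t_*}V_n\|\lesssim\tau^2\epsilon^2e^{-2\omega t},
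\]
since $\omega t_*\lesssim1$. This proves \eqref{eq:var}.

\emph{Mixing.} For any $R\ge1$ let $G_R=\sum_{0<|k|<R}e_k\otimes\overline{e_k}\in\cH_2$. Then $\|G_R\|\lesssim R^{d/2}$ and
\[
\E\|\pi_RT_t\|_{L^2}^2=\langle T_0\otimes T_0,\Pi P_tG_R\rangle.
\]
The function $\Pi P_tG_R$ is the kernel of a contraction of $L^2$, so its Fourier coefficients are bounded by $1$. By Lemma~\ref{lem:nash}, $\|P_{t_R}G_R\|\lesssim1$ at the time $t_R=C\tau(1+\ell^2\log R)$. Using \eqref{eq:rate} after $t_R$ and the trivial bound before it, we get
\begin{equation}\label{eq:low}
\E\|\pi_RT_t\|_{L^2}^2\lesssim R^{C_*\omega\tau\ell^2}e^{-2\omega t},\qquad C_*=C_*(d,\Theta).
\end{equation}
For small $c$ the exponent of $R$ is at most $s$. Indeed, either $\omega\tau=c$, or $\omega\tau\lesssim1$ and $\ell^d\lesssim c^2$. Summing over dyadic shells proves \eqref{eq:mix}.

\emph{Dissipation.} The function $y(t)=\E\|T_t\|_{L^2}^2$ satisfies
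\[
y'\le-2\kappa R^2y+2\kappa R^2\,\E\|\pi_RT_t\|_{L^2}^2.
\]
Taking $R^2=1+2\omega/\kappa$ and inserting \eqref{eq:low} proves \eqref{eq:diss}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\omega=0$ in case (i) and $\omega=\theta\lambda$ in case (ii). We may assume $\epsilon,\K\le1$, since otherwise (i) is trivial.

We have $\langle\E T_t,\phi\rangle=\langle T_0,\Pi Q_t\phi\rangle$. Hence $\|\E T_t\|+\|\bar T_t\|\lesssim e^{-\omega t}$, and Proposition~\ref{prop:mean} gives $\|\pi_{1/\ell}(\E T_t-\bar T_t)\|\lesssim\K e^{-\omega t}$. Therefore
\begin{equation}\label{eq:bias}
\|\E T_t-\bar T_t\|_{H^{-s}}\lesssim(\K+\ell^s)e^{-\omega t}\lesssim\big(\K+\epsilon^{\min\{1,2s/d\}}\big)e^{-\omega t}.
\end{equation}

By \eqref{eq:var}, each Fourier coefficient of $T_t$ has variance $\lesssim\epsilon^2e^{-2\omega t}$. If $s>d/2$, summing with weights $|k|^{-2s}$ finishes the proof.

If $s<d/2$, let $R=\epsilon^{-2/d}$. The frequencies below $R$ contribute $\lesssim\epsilon^2R^{d-2s}e^{-2\omega t}=R^{-2s}e^{-2\omega t}$ to $\E\|T_t-\E T_t\|_{H^{-s}}^2$. The other frequencies obey the same bound. In case (i) this follows from $\|T_t\|_{L^2}\le1$. In case (ii) it follows by summing \eqref{eq:low} over dyadic shells, because $R\lesssim1/\ell$ implies $R^{C\ell^2}\lesssim1$. Finally, $R^{-2s}=\epsilon^{4s/d}$. \qed

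\subsection{Proof of Theorem~\ref{thm:path}}
Put $\delta=\epsilon+\K\log(2/\ell)$. We first show that, for every $p\ge2$,
\begin{equation}\label{eq:Lp}
\|Z_t\|_{L^p(\Omega;H^{-s})}\lesssim\delta\log^{1/2}(2+t).
\end{equation}
We may assume $\K\le1$. We use Garsia's lemma \cite[Chapter VI]{DM}: if $h\ge0$ is progressive and $\E[\int_r^th\mid\mathcal F_r]\le\E[\Upsilon\mid\mathcal F_r]$ for all $r\le t$, then $\|\int_0^th\|_{L^p(\Omega)}\le p\|\Upsilon\|_{L^p(\Omega)}$ for $p\ge1$.

Keep the notation of Proposition~\ref{prop:fluct}, with $f=T_0$, and let $\mathsf d=\alpha\|b\|_{L^2}^2+\kappa\|\nabla\psi\|_{L^2}^2$. Pointwise in $\xi$,
\[
(\partial_t+\alpha\cN)\|\psi\|_{L^2}^2=-2\mathsf d,\qquad
(\partial_t+\alpha\cN)\,\kappa\|b\|_{L^2}^2\le-2\kappa^2\|\nabla b\|_{L^2}^2+C\mathsf d.
\]
From now on, all these functions are evaluated along the path $r\mapsto(t-r,\xi_r)$. It\^o's formula and $b|_{t=0}=0$ give
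\[
\E\Big[\int_r^t\big(\mathsf d+\kappa^2\|\nabla b\|_{L^2}^2\big)\Bigm|\mathcal F_r\Big]\lesssim1.
\]
By Garsia's lemma, the same integral over $[0,t]$ has all moments bounded.

The Gaussian field $U(\xi_r,x)$ has bounded variance, and its increments have standard deviation $\lesssim\sqrt{\alpha|r-r'|}+|x-x'|/\ell$. By Dudley's bound and Gaussian concentration, the supremum of $|U|^2$ over $[0,t]\times\T^d$ has $L^p(\Omega)$ norms $\lesssim\log(2+(1+\alpha t)/\ell)$. The definition of $H$ and the identity $\alpha^{-1}=\K\ell^2$ now show that $\Upsilon=\alpha^{-1}\int_0^t\|H\|_{L^2}^2$ satisfies
\[
\|\Upsilon\|_{L^p(\Omega)}\lesssim\log(2+t)+\K\log(2/\ell).
\]
Jensen's inequality gives
\[
\|\tilde H_{t-r}(\xi_r)\|_{L^2}^2\le\alpha^{-1}\E\Big[\int_r^te^{-\alpha(r'-r)}\|H_{t-r'}(\xi_{r'})\|_{L^2}^2\,dr'\Bigm|\mathcal F_r\Big].
\]
So $\|\tilde H_t(\xi_0)\|_{L^2}^2$ obeys the same moment bounds as $\Upsilon$. By Garsia's lemma, so does $\alpha\int_0^t\|\tilde H\|_{L^2}^2$. Combining \eqref{eq:w}, \eqref{eq:init}, \eqref{eq:M} and the Burkholder--Davis--Gundy inequality, we find for $\|\phi\|_{L^\infty}\le1$ that
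\[
\|M_t-\E M_t\|_{L^p(\Omega)}\lesssim\epsilon\big(\log(2+t)+\K\log(2/\ell)\big)^{1/2}\lesssim\delta\log^{1/2}(2+t).
\]
Now \eqref{eq:Lp} follows from \eqref{eq:rev}, summation over Fourier modes, and \eqref{eq:bias}.

Next we bound time increments. Lemma~\ref{lem:flow} gives $\|S_h^*e_k-e_k\|_{L^p(\Omega;L^2)}\lesssim|k|\sqrt h$, and the spectral theorem gives the same bound for $e^{hA}e_k-e_k$. By stationarity of $\uu$, the bound $\|T_t\|_{L^2}\le1$ and $s>d/2+1$, we get $\|Z_{t+h}-Z_t\|_{L^p(\Omega;H^{-s})}\lesssim\sqrt h$. Together with \eqref{eq:Lp}, this shows that on $[0,1]$
\[
\|Z_{t+h}-Z_t\|_{L^p(\Omega;H^{-s})}\lesssim\delta^\varsigma h^{(1-\varsigma)/2}.
\]
Kolmogorov's criterion with $p$ large proves the first assertion.

Under the hypotheses of Theorem~\ref{thm:main}(ii), interpolate that theorem with \eqref{eq:Lp} for the exponent $2p$. This gives $\|Z_t\|_{L^p(\Omega;H^{-s})}\lesssim\delta e^{-c_pt}$. The resulting H\"older bounds on the intervals $[n,n+1]$ are summable in $n$. \qed

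\subsection{Proof of Proposition~\ref{prop:sharp}}
We write $\ee_1,\ee_2$ for coordinate vectors. The three examples for (a) satisfy \eqref{E1}, \eqref{E2} and \eqref{eq:ell} with $\nu=1$ and a fixed $\Theta$.

\emph{The exponent of $\epsilon$ for $s>d/2$, and the rate.} Take $\kappa=1$ and the single field $\delta\ee_1$, with $\delta$ small and $\ell=\delta^{2/d}$. Then $\epsilon\asymp\delta$ and $\lambda=1$. For $T_0=\cos x_1$,
\[
T_t=e^{-t}\cos\Big(x_1-\delta\int_0^t\eta_r\,dr\Big),\qquad\bar T_t=e^{-(1+\delta^2/2)t}\cos x_1.
\]
The $\sin x_1$ component of $T_1-\bar T_1$ has size $\asymp\delta$ in $L^2(\Omega)$, however large $\alpha\ge1$ is. Moreover $e^{t}\|T_t-\bar T_t\|_{H^{-s}}\to\|T_0\|_{L^2}$ as $t\to\infty$, which excludes $\theta=1$.

\emph{The exponent of $\epsilon$ for $s<d/2$.} Take $\kappa=0$ and the fields of Section~\ref{ssec:iso} with flat spectrum, so that $\epsilon\asymp N^{-d/2}$. Let $T_0=\cos Nx_1$ and $t=N^{-2}$. Conservation of the $L^2$ norm gives $\|T_t-\bar T_t\|_{L^2}\ge(1-e^{-1})\|T_0\|_{L^2}$. Lemma~\ref{lem:flow} and \eqref{eq:rev} give $\E\|T_t-\bar T_t\|_{H^1}^2\lesssim N^2$. By interpolation, $\E\|T_t-\bar T_t\|_{H^{-s}}^2\gtrsim N^{-2s}\asymp\epsilon^{4s/d}$ for every $\alpha$.

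\emph{The exponent of $\K$.} Take $\kappa=1$ and the fields $\sqrt{2/N}\cos(kx_2)\ee_1$ and $\sqrt{2/N}\sin(kx_2)\ee_1$, for $N<k\le2N$. Then $\epsilon^2\asymp1/N$, $\ell=1/N$, $\K=N^2/\alpha$ and $A=\Delta+\partial_1^2$. For $T_0=\cos x_1$ we have $\bar T_1=e^{-2}T_0$. Given $B$, the first component of $\int_0^1\uu(r,X_r)dr$ is a centred Gaussian variable. Its variance $\Sigma$ does not depend on $x$, and
\[
\E\Sigma=\frac2N\sum_k\int_0^1\!\!\int_0^1\frac\alpha2e^{-(\alpha+k^2)|r-r'|}\,dr\,dr'\le\frac2{1+\K}.
\]
Thus $\E T_1=mT_0$ with $m=e^{-1}\E e^{-\Sigma/2}$. By Jensen's inequality, $m-e^{-2}\ge e^{-2}\K/(1+\K)$. Letting $N\to\infty$ at fixed $\K$ completes the proof of (a).

\emph{Part (b).} Take $\uu_0=n^{-1}\cos(x_3)\ee_1$ together with
\[
n^{-1/2}\cos(nx_1)\cos(kx_3)\ee_2,\qquad n^{-1/2}\cos(nx_1)\sin(kx_3)\ee_2,\qquad1\le k\le n.
\]
These fields are orthogonal in $L^2$, so $\epsilon^2\lesssim1/n$. Put $y=nx_1$ and $g_r=\cos(y+\cos x_3\int_0^r\eta^0)$. Given $\eta^0$, the displacement in the direction $\ee_2$ at time $1$ is a centred Gaussian variable with variance
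\[
\Sigma_\alpha(y,x_3)=\int_0^1\!\!\int_0^1g_rg_{r'}\,\frac\alpha2e^{-\alpha|r-r'|}\,dr\,dr'.
\]
Hence $\E[\langle T_1,T_0\rangle\mid\eta^0]=\|T_0\|_{L^2}^2\Phi_\alpha$, where $\Phi_\alpha$ is the average of $e^{-\Sigma_\alpha/2}$ over $(y,x_3)\in\T^2$. This variable does not depend on $n$.

As $\alpha\to\infty$, the path $\int_0^\cdot\eta^0$ converges to $W^0$ uniformly on $[0,1]$, in probability. So $\Phi_\alpha\to\Phi(W^0)$ in $L^1(\Omega)$, where $\Phi(\gamma)$ is the average of $\exp(-\frac12\int_0^1\cos^2(y+\gamma_r\cos x_3)dr)$. The functional $\Phi$ is continuous in the path $\gamma$. It is not constant: $\Phi(0)>e^{-1/4}$ by strict convexity, while $\Phi(r\mapsto mr)\to e^{-1/4}$ as $m\to\infty$. Since Wiener measure has full support, $\inf_{z\in\R}\E|\Phi(W^0)-z|>0$. As $\bar T_1$ is deterministic, conditional Jensen's inequality proves (b). \qed

\section{Proof of Proposition~\ref{prop:hypo}}\label{sec:hypo}

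By density we may take $F\in\mathscr C$. We may also take $\kappa>0$. Indeed, the hypotheses survive a small increase of $\kappa$, with $2\Theta$ in place of $\Theta$, and $P_tF$ is continuous in $\kappa$, so Fatou's lemma gives the case $\kappa=0$.

On $\T^{2d}$ let $Y_j=\uu_j(x)\cdot\nabla_x+\uu_j(y)\cdot\nabla_y$ for $j\in J$. Enlarge this family to $Y=(Y_i)_{i\in I}$ by adding the $2d$ coordinate derivatives multiplied by $\sqrt{2\kappa}$. All the $Y_i$ are skew-symmetric, and $\cM=-\frac12\sum_{i\in I}Y_i^2$ is elliptic. By \eqref{E2}, pointwise,
\begin{equation}\label{eq:Y}
|Yf|^2\gtrsim|(\nabla_x+\nabla_y)f|^2+\rho(x-y)^2|\nabla_yf|^2+\kappa|\nabla f|^2.
\end{equation}

\subsection{Two elliptic estimates}

\begin{lemma}\label{lem:hardy}
For $1\le R\le1/\ell$ we have $\cM\ge cR^2(1-\pi_R)$ as quadratic forms.
\end{lemma}
\begin{proof}
Let $h(z)$ be smooth on $\T^d$, and let $\bar h$ be its mean on the annulus $\ell<|z|<2\ell$. This annulus is connected because $d\ge2$. Choose a cutoff $\chi$ equal to $1$ for $|z|\le\ell$ and to $0$ for $|z|\ge2\ell$, with $|\nabla\chi|\lesssim1/\ell$. Put $h_2=\chi(h-\bar h)$ and $h_1=h-h_2$. Integration by parts gives $\|h_2\|\le\frac2d\|z\cdot\nabla h_2\|$. With the Poincar\'e inequality on the annulus, we obtain
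\[
\sum_l\min\{|l|^2,\ell^{-2}\}|\hat h_l|^2\lesssim\|\nabla h_1\|^2+\ell^{-2}\|h_2\|^2\lesssim\|\rho\nabla h\|^2.
\]
Apply this to $h(z)=f(x,x+z)$, integrate in $x$, and use \eqref{eq:Y}. The result is
\[
\langle f,\cM f\rangle\gtrsim\sum_{k,l}\big(|k+l|^2+\min\{|l|^2,\ell^{-2}\}\big)|\hat f_{k,l}|^2.
\]
The weight is $\gtrsim R^2$ whenever $|(k,l)|\ge R$.
\end{proof}

\begin{lemma}\label{lem:bochner}
With $YYf=(Y_iY_kf)_{i,k\in I}$, we have $\|YYf\|\lesssim\|\cM f\|+\ell^{-1}\|Yf\|$.
\end{lemma}
\begin{proof}
Let $C_{ik}=[Y_i,Y_k]$. We claim that $|C_{ik}f|\le\gamma_{ik}|Yf|$ pointwise, for functions $\gamma_{ik}$ independent of $f$ with $\sum\gamma_{ik}^2\lesssim\ell^{-2}$.

For $i,k\in J$ let $\mathbf w_{ik}$ be the Lie bracket of $\uu_i$ and $\uu_k$. Then
\[
C_{ik}=\mathbf w_{ik}(x)\cdot(\nabla_x+\nabla_y)+(\mathbf w_{ik}(y)-\mathbf w_{ik}(x))\cdot\nabla_y.
\]
By \eqref{eq:ell}, $\sum|\mathbf w_{ik}|^2\lesssim\ell^{-2}$ and $\sum|\mathbf w_{ik}(y)-\mathbf w_{ik}(x)|^2\lesssim\ell^{-2}\rho(x-y)^2$, so \eqref{eq:Y} applies. If exactly one index $j$ lies in $J$, the commutator applied to $f$ is bounded by $C(|\nabla\uu_j(x)|+|\nabla\uu_j(y)|)\sqrt\kappa\,|\nabla f|$. The remaining commutators vanish. This proves the claim.

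Integration by parts gives
\[
\|YYf\|^2=4\|\cM f\|^2+\sum_{i,k}\langle Y_iY_kf,C_{ik}f\rangle+\sum_{i,k}\langle C_{ik}Y_kf,Y_if\rangle.
\]
By the claim, both sums are $\lesssim\ell^{-1}\|YYf\|\|Yf\|$.
\end{proof}

\subsection{Conclusion of the proof}
Write $F_t=P_tF$ and $D=D(F_t)$. For $j,k\in J$ define the Hermite coefficients
\[
F^0=\Pi F_t,\qquad F^1_j=\Pi(\xi_jF_t),\qquad F^2_{jk}=\Pi\big((\xi_j\xi_k-\delta_{jk})F_t\big).
\]
Bessel's inequality gives $\alpha(\|F^1\|^2+\|F^2\|^2)+\kappa(\|\nabla F^0\|^2+\|\nabla F^1\|^2)\le D$. The equation for $F_t$ gives
\begin{align*}
\partial_tF^0&=\beta\sum_{k\in J}Y_kF^1_k+\kappa\Delta F^0,\\
\partial_tF^1_j&=-\alpha F^1_j+\beta Y_jF^0+\beta\sum_{k\in J}Y_kF^2_{jk}+\kappa\Delta F^1_j.
\end{align*}
Put $\cR=(R^2+\cM)^{-1}$, $g=\cR F^0$ and $\mathcal X^2=\langle F^0,\cM\cR F^0\rangle$. By the spectral theorem, $\|\cM g\|\le\mathcal X$, $\|Yg\|\le\sqrt2\,\mathcal X/R$ and $\|Y\cR Y^*\|\le2$. Since $R\le1/\ell$, Lemma~\ref{lem:bochner} gives $\|YYg\|\lesssim\mathcal X/(\ell R)$.

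Following \cite{DMS}, consider the functional
\[
\mathcal I=\beta^{-1}\sum_{j\in J}\langle F^1_j,Y_jg\rangle,\qquad|\mathcal I|\lesssim\frac{\|F\|^2}{\sqrt\alpha\,R}\le\frac{\sqrt\K}{R^2}\|F\|^2.
\]
With all sums taken over $J$, its derivative is
\begin{align*}
\dot{\mathcal I}=2\mathcal X^2&-2\kappa\langle\nabla F^0,\nabla g\rangle-\frac\alpha\beta\sum_j\langle F^1_j,Y_jg\rangle\\
&-\sum_{j,k}\langle F^2_{jk},Y_kY_jg\rangle-\frac\kappa\beta\sum_j\langle\nabla F^1_j,\nabla Y_jg\rangle\\
&+\sum_{j,k}\langle F^1_j,Y_j\cR Y_kF^1_k\rangle+\frac\kappa\beta\sum_j\langle F^1_j,Y_j\cR\Delta F^0\rangle.
\end{align*}
The two error terms on the first line are $O(\sqrt D\,\mathcal X/R)$. Those on the second line are $O(\sqrt{D/\alpha}\,\|YYg\|)=O(\sqrt{\K D}\,\mathcal X/R)$. Those on the third are $O(D/\alpha)$, by the bound on $Y\cR Y^*$. Since $1/\alpha\le\K R^{-2}$, Young's inequality gives
\[
\mathcal X^2\le\dot{\mathcal I}+C\tau R^{-2}D.
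\]
Integrating in time and using \eqref{eq:energy}, we obtain $\int_0^\infty\mathcal X^2dt\lesssim\tau R^{-2}\|F\|^2$.

Finally, Lemma~\ref{lem:hardy} and operator monotonicity of the inverse give $\cM\cR=1-R^2\cR\ge\frac c{1+c}(1-\pi_R)$. Therefore
\[
\|F_t-\pi_R\Pi F_t\|^2=\|F_t-F^0\|^2+\|(1-\pi_R)F^0\|^2\lesssim D/\alpha+\mathcal X^2,
\]
and integration in time proves the proposition. \qed

\begin{thebibliography}{99}
\bibitem{BBP1} J. Bedrossian, A. Blumenthal, S. Punshon-Smith, \emph{Almost-sure enhanced dissipation and uniform-in-diffusivity exponential mixing for advection-diffusion by stochastic Navier--Stokes}, Probab. Theory Related Fields 179 (2021).
\bibitem{BBP2} J. Bedrossian, A. Blumenthal, S. Punshon-Smith, \emph{Almost-sure exponential mixing of passive scalars by the stochastic Navier--Stokes equations}, Ann. Probab. 50 (2022).
\bibitem{BDMMS} E. Bouin, J. Dolbeault, S. Mischler, C. Mouhot, C. Schmeiser, \emph{Hypocoercivity without confinement}, Pure Appl. Anal. 2 (2020).
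\bibitem{CDG} M. Coti Zelati, T. D. Drivas, R. S. Gvalani, \emph{Statistically self-similar mixing by Gaussian random fields}, arXiv:2309.15744.
\bibitem{DH} A. Debussche, M. Hofmanov\'a, \emph{Fluctuation dynamics in randomly advected Navier--Stokes equations below critical scaling}, arXiv:2607.16132.
\bibitem{DM} C. Dellacherie, P.-A. Meyer, \emph{Probabilities and Potential B}, North-Holland, 1982.
\bibitem{DMS} J. Dolbeault, C. Mouhot, C. Schmeiser, \emph{Hypocoercivity for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{FK} A. Fannjiang, T. Komorowski, \emph{Turbulent diffusion in Markovian flows}, Ann. Appl. Probab. 9 (1999).
\bibitem{FGL1} F. Flandoli, L. Galeati, D. Luo, \emph{Eddy heat exchange at the boundary under white noise turbulence}, Philos. Trans. Roy. Soc. A 380 (2022).
\bibitem{FGL2} F. Flandoli, L. Galeati, D. Luo, \emph{Quantitative convergence rates for scaling limit of SPDEs with transport noise}, arXiv:2104.01740.
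\bibitem{Ga} L. Galeati, \emph{On the convergence of stochastic transport equations to a deterministic parabolic one}, Stoch. Partial Differ. Equ. Anal. Comput. 8 (2020).
\bibitem{GY} B. Gess, I. Yaroslavtsev, \emph{Stabilization by transport noise and enhanced dissipation in the Kraichnan model}, arXiv:2104.03949.
\bibitem{LL} C. Liu, D. Luo, \emph{Finite time mixing and enhanced dissipation for 2D Navier--Stokes equations by Ornstein--Uhlenbeck flow}, arXiv:2307.01493.
\bibitem{LTZ} D. Luo, B. Tang, G. Zhao, \emph{An elementary approach to mixing and dissipation enhancement by transport noise}, arXiv:2402.07484.
\bibitem{NS} V. Navarro-Fern\'andez, C. Seis, \emph{Exponential mixing by random cellular flows}, arXiv:2502.17273.
\bibitem{Nu} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.
\bibitem{PSV} G. Papanicolaou, D. Stroock, S. R. S. Varadhan, \emph{Martingale approach to some limit theorems}, Duke Univ. Math. Ser. III, 1977.
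\bibitem{Pa} U. Pappalettera, \emph{Quantitative mixing and dissipation enhancement property of Ornstein--Uhlenbeck flow}, arXiv:2104.03732.
\bibitem{Ro} K. Rowan, \emph{On anomalous diffusion in the Kraichnan model and correlated-in-time variants}, arXiv:2311.12147.
\end{thebibliography}

\end{document}
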